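\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RP}{\mathcal{RP}_+}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\half}{\bigl[\tfrac12\bigr]}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Kind}{K_3^{\mathrm{ind}}}
\newcommand{\Hz}[1]{\mathrm{H}_3\bigl(\SL_2(#1),\Z\half\bigr)_0}

\title{A short computation of the third homology of $\SL_2(\Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

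\begin{document}

\begin{abstract}
Hutchinson proved that, after inverting $2$, the kernel of
$\mathrm{H}_3(\SL_2(\Q),\Z)\to\Kind(\Q)$ is the direct sum of the scissors congruence groups of the fields $\F_p$. We give a short proof. For each quadratic character of $\Q^\times$, we regard the generators of the refined scissors congruence group as a function on the projective line. A single lemma on the periods of this function yields both the summands and the vanishing of everything else. The same lemma also gives the theorem for every global field.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq3$ the group $\mathrm{H}_3(\SL_n(\Q),\Z)$ is computed by algebraic $K$-theory: it is the indecomposable $K_3$ of $\Q$, a cyclic group of order $24$ (see \cite{HT,LS,Su}). The case $n=2$, to which Sah drew attention in \cite[pp.~307--308]{Sah}, is quite different. For an infinite field $F$ there is still a surjection $\mathrm{H}_3(\SL_2(F),\Z)\to\Kind(F)$ \cite{HT}, but it has a kernel in general. Mirzaii \cite{Mi} showed that, away from $2$, the kernel is accounted for by the action of $F^\times$ which comes from conjugation by $\mathrm{GL}_2(F)$.

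Write $\Hz{F}$ for this kernel with $2$ inverted. In \cite{Href} Hutchinson used specialization at the primes to construct a surjection
\[
\bar S:\Hz{\Q}\longrightarrow\bigoplus_p\cP(\F_p)\half ,
\]
where $\cP(\F_p)$ is the scissors congruence group of $\F_p$. The main theorem of \cite{HQ} states that $\bar S$ is an isomorphism. Our purpose is to give a simpler proof of that theorem (Theorem \ref{thm:main} below).

Like Hutchinson, we start from the description of $\Hz{F}$ by refined scissors congruence groups, valid for all infinite fields (Theorem \ref{thm:compare}), and we work with one quadratic character $\chi$ at a time. This gives a group with generators $[x]$, $x\in\PP(\Q)$. One has to show that it is $\cP(\F_p)\half$ when $\chi=(-1)^{v_p}$, and that it is zero for all other nontrivial $\chi$.

In \cite{HQ} these two statements have separate proofs. The first requires a study of the kernel of a specialization map with values in an induced module \cite[3.2--3.8]{HQ}. The second requires a lemma on periods of the function $x\mapsto[x]$, proved by a division into seven cases, and then a choice of periods which depends on congruences modulo $8$ \cite[5.4--5.8]{HQ}. Both rest on an identity among special elements which is imported from \cite{Href}. The later work of Cuitun Coronado \cite{CC}, which treats the norm-Euclidean imaginary quadratic fields, quotes both the first statement and the lemma on periods.

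Our main observation is that periods already prove the first statement, so that no separate local theory is needed. The whole argument then runs as follows. If $\chi(\ell)=-1$, then $\ell$ or $\ell^{-1}$ is a period. When $\chi=(-1)^{v_p}$, all of $p\Z_{(p)}$ consists of periods, so $[x]$ depends only on $x$ modulo $p$. When $\chi$ equals $-1$ on two primes, $1$ is a period, so every $[x]$ vanishes. We also derive the facts needed along the way directly from the five-term relation, in a few lines each.

Several ingredients are not ours. The method of characters and the specialization maps come from \cite{Href,Hdv}. The statements of Lemmas \ref{lem:values} and \ref{lem:period} are essentially \cite[2.11 and 5.3--5.6]{HQ}, and the passage from dilations to translations and the final use of Euclid's algorithm are also taken from there. The device of replacing $\ell$ by $\ell^{-1}$ to obtain periods appears in \cite[\S3]{CC}. What is new is the short derivation of the two lemmas, the deduction of the local statement from periodicity, and Section \ref{sec:other}. No result of \cite{HQ} or \cite{CC} is assumed.

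\begin{rem}
Hutchinson suggested in \cite[Remark 1.2]{HQ} that his theorem should extend to global fields. We prove this in Corollary \ref{cor:global}. It takes one further argument, in which the periods are used to construct a valuation ring.
\end{rem}

\subsection{Layout of the article}
Section \ref{sec:rsc} recalls the link between homology and refined scissors congruence groups and sets up the presentation that we use. Section \ref{sec:val} treats specialization. The main theorem is stated in Section \ref{sec:Q} and proved in Section \ref{sec:proof}. Section \ref{sec:other}, which is not needed for that proof, deals with other fields.

\subsection{Notation}
For an abelian group $A$ we put $A\half=A\otimes\Z\half$. For a field $F$, the ring $\rR_F$ is $\Z[F^\times/(F^\times)^2]$, its augmentation ideal is $\cI_F$, and $\an{c}$ is the square class of $c\in F^\times$. A \emph{character} is a homomorphism $\chi:F^\times\to\{\pm1\}$. It is \emph{even} if $\chi(-1)=1$, and $\chi_0$ denotes the trivial character. We write $\PP(F)=F\cup\{\infty\}$.

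\section{Refined scissors congruence groups}\label{sec:rsc}

\subsection{The link with homology}
Throughout, given $x,y\in F\setminus\{0,1\}$, we put
\[
a=\frac yx,\qquad b=\frac{1-x}{1-y},\qquad\text{so that}\qquad ab=\frac{1-x^{-1}}{1-y^{-1}}.
\]
These elements satisfy
\begin{equation}\label{eq:ab}
1-b=x(1-ab),\qquad 1-a=(1-y)(1-ab).
\end{equation}

Suppose that $|F|\geq4$. The scissors congruence group $\cP(F)$ of \cite{DS} has generators $[x]$, $x\in F^\times$, and relations $[x]-[y]+[a]-[ab]+[b]=0$. In it one has $2([x]+[x^{-1}])=0$ \cite[\S1]{Su}. By convention $\cP(\F_2)=\Z/3$ and $\cP(\F_3)=\Z/4$.

Still for $|F|\geq4$, let $\RP(F)$ be the $\rR_F$-module with generators $[x]$, $x\in F^\times$, and relations $[1]=0$, $\an{-1}[x]=[x]$, $[x^{-1}]=-[x]$ and
\[
[x]-[y]+\an{x}[a]-\an{x^{-1}-1}[ab]+\an{1-x}[b]=0\qquad(x,y\neq0,1).
\]
There is a natural map $\mathrm{H}_3(\SL_2(F),\Z)\to\RP(F)$, constructed in \cite{Hbw}. The following is the only fact about homology that we use.

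\begin{thm}[{\cite[Corollaries 2.8 and 4.4]{Hdv}}]\label{thm:compare}
For every infinite field $F$, this map induces an isomorphism of $\rR_F$-modules
\[
\Hz{F}\cong\cI_F\,\RP(F)\half .
\]
\end{thm}

In \cite{Hdv} the module $\RP(F)\half$ appears as the $(+1)$-eigenspace of $\an{-1}$ on $\widetilde{\mathcal{RP}}(F)\half$. The notation $\RP$ is that of \cite{HQ}.

\subsection{Characters}
For an $\rR_F\half$-module $M$ and a character $\chi$, let $M_\chi$ be the quotient of $M$ by all elements $\an{c}m-\chi(c)m$. We recall, with a proof, a principle from \cite[\S3]{Hdv}.

\begin{lem}\label{lem:local}
The functor $M\mapsto M_\chi$ is exact. A homomorphism $f$ of $\rR_F\half$-modules is bijective if $f_\chi$ is bijective for every $\chi$.
\end{lem}

\begin{proof}
The module $M_\chi$ is the localization of $M$ at the idempotents $(1+\chi(c)\an{c})/2$, which gives exactness. Let $0\neq m\in M$, and choose a maximal ideal containing the annihilator of $m$. Modulo this ideal each $\an{c}$ is congruent to a sign $\chi(c)$. The idempotents belonging to this $\chi$ are congruent to $1$, so $m$ survives in $M_\chi$. Apply this to the kernel and cokernel of $f$.
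\end{proof}

\subsection{The groups $\cP(F,\chi)$}
Let $F$ be any field and $\chi$ an even character. Define $\cP(F,\chi)$ to be the $\Z\half$-module with generators $[x]$, $x\in\PP(F)$, and relations
\begin{align}
[x^{-1}]&=-[x] &&(x\in\PP(F)),\tag{R1}\\
[x]+[1-x]&=[0] &&(x\in\PP(F)),\tag{R2}\\
\Phi(x,y)&=0 &&(x,y\in F\setminus\{0,1\}),\tag{R3}
\end{align}
where
\[
\Phi(x,y):=[x]-[y]+\chi(x)[a]-\chi(x)\chi(1-x)[ab]+\chi(1-x)[b].
\]
Put $C=[0]$. Then (R1) gives $[1]=0$ and $[\infty]=-C$, and (R2) at $x=\infty$ gives $3C=0$.

Replacing $(x,y)$ by $(x^{-1},y^{-1})$ turns $(a,b)$ into $(a^{-1},ab)$. Replacing it by $(1-x,1-y)$ turns $(a,b)$ into $(b^{-1},a^{-1})$. Hence (R1) alone implies
\begin{equation}\label{eq:sym}
\begin{aligned}
\Phi(x,y)+\Phi(x^{-1},y^{-1})&=0,\\
\Phi(x,y)+\Phi(1-x,1-y)&=([x]+[1-x])-([y]+[1-y]).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:pres}
If $|F|\geq4$, then $\RP(F)\half_\chi$ is $\cP(F,\chi)$ when $\chi$ is even, and is zero otherwise. For every field $k$ we have $\cP(k)\half=\cP(k,\chi_0)$.
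\end{lem}

\begin{proof}
If $\chi(-1)=-1$, the relation $\an{-1}[x]=[x]$ kills every generator. If $\chi$ is even, $\RP(F)\half_\chi$ is presented by the $[x]$ with $x\in F^\times$, subject to (R1) and (R3). By \eqref{eq:sym}, the element $C=[x]+[1-x]$ does not depend on $x\neq0,1$. Adding its expressions at $x$, $1-x^{-1}$ and $(1-x)^{-1}$ gives $3C=0$, by (R1). So on setting $[0]=C$ and $[\infty]=-C$ we obtain (R1) and (R2) on all of $\PP(F)$.

The same argument applies to $\cP(k)\half$ if $|k|\geq4$, since (R1) holds there. Finally, $\cP(\F_2,\chi_0)$ is $\Z/3$, generated by $C$, and in $\cP(\F_3,\chi_0)$ we have $[-1]=0$ and $C=2[-1]=0$.
\end{proof}

We shall often use the fact that, for even $\chi$,
\begin{equation}\label{eq:flip}
\chi(z)=-1\quad\Longrightarrow\quad\chi(1-z^{-1})=-\chi(1-z).
\end{equation}

\begin{lem}\label{lem:values}
Let $z\in F\setminus\{0,1\}$. In $\cP(F,\chi)$ we have
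\[
[z]=\begin{cases}
\chi(1-z)C&\text{if }\chi(z)=-1,\\
0&\text{if }\chi(z)=1\text{ and }\chi(1-z)=-1.
\end{cases}
\]
\end{lem}

\begin{proof}
Suppose that $\chi(a)=\chi(b)=-1$. We claim that $\chi(1-a)[a]=\chi(1-b)[b]$. If $ab=1$, use (R1) and \eqref{eq:flip}. Otherwise $a$ and $b$ arise from $x=(1-b)/(1-ab)$ and $y=ax$. Here $\chi(y)=-\chi(x)$ and $\chi(1-y)=-\chi(1-x)$. Interchanging $x$ and $y$ inverts $a$ and $b$, so
\[
0=\Phi(x,y)+\Phi(y,x)=2\chi(x)[a]-2\chi(1-y)[b].
\]
Multiplying by $\chi(1-ab)/2$ and using \eqref{eq:ab} gives $\chi(1-b)[a]=\chi(1-a)[b]$, which proves the claim.

We may assume $\chi\neq\chi_0$. By the claim there is an element $K$ with $[z]=\chi(1-z)K$ whenever $\chi(z)=-1$. By \eqref{eq:flip} some $z$ has $\chi(z)=\chi(1-z)=-1$, and for it (R2) reads $-2K=C$. As $C=-2C$, we get $K=C$. This is the first formula. The second follows by applying the first to $1-z$ and using (R2).
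\end{proof}

\section{Valuations}\label{sec:val}

Call $t\in F$ a \emph{period} of $\chi$ if $[x+t]=[x]$ in $\cP(F,\chi)$ for all $x\in F$. The periods form an additive group.

Let $v$ be a valuation on $F$, with ring $\cO_v$, maximal ideal $\cM_v$ and residue field $k(v)$. The reduction map $\PP(F)\to\PP(k(v))$, $x\mapsto\bar x$, sends everything outside $\cO_v$ to $\infty$. It commutes with $x\mapsto x^{-1}$ and $x\mapsto1-x$. Part (1) below is a form of Hutchinson's specialization map \cite{Href,Hdv}. We include its verification for completeness.

\begin{prop}\label{prop:spec}
Suppose that $\chi$ is trivial on $\cO_v^\times$.
\begin{enumerate}
\item The rule $[x]\mapsto[\bar x]$ defines a homomorphism
\[
S_v:\cP(F,\chi)\to\cP(k(v))\half.
\]
\item If every element of $\cM_v$ is a period, then $S_v$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:pres}, the function $x\mapsto[\bar x]$ satisfies (R1) and (R2). We must show that the image of $\Phi(x,y)$ is zero. By \eqref{eq:sym} we may apply $z\mapsto z^{-1}$ or $z\mapsto1-z$ to $x$ and $y$ simultaneously, and these maps permute $0,1,\infty$ transitively. Three cases remain.

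If $\bar x,\bar y\notin\{0,1,\infty\}$, the image is a relation (R3) for $k(v)$.

If $\bar x\notin\{0,1,\infty\}$ and $\bar y=0$, the image is $[\bar x]-C+C-C+[1-\bar x]=0$.

If $\bar x=0$, then $\chi(1-x)=1$ and $\bar b=(1-\bar y)^{-1}$. Also $a$ and $ab$ have the same reduction: if $\bar y=0$ then $\bar b=1$, and otherwise both reduce to $\infty$. So the image is $C-[\bar y]-[1-\bar y]=0$.

(2) For $x\in\cO_v$, periodicity says that $[x]$ depends only on $\bar x$. For $x\notin\cO_v$ it gives $[x]=-[x^{-1}]=-[0]=[\infty]$. Hence $[\bar x]\mapsto[x]$ is well defined on generators. It respects (R1) and (R2). It respects (R3) too, because $\chi(x)=\chi(1-x)=1$ when $\bar x\notin\{0,1,\infty\}$. It therefore defines an inverse of $S_v$.
\end{proof}

For a discrete valuation $v:F^\times\twoheadrightarrow\Z$, put $\chi_v=(-1)^v$. For an abelian group $A$, let $A\{v\}$ denote $A$ with $\an{c}$ acting as $\chi_v(c)$. When $|F|\geq4$ we obtain a map of $\rR_F$-modules
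\[
\bar S_v:\RP(F)\half\longrightarrow\cP(F,\chi_v)\xrightarrow{\ S_v\ }\cP(k(v))\half\{v\}.
\]
It sends $[x]$ to $[\bar x]$, $C$ or $-C$ according as $v(x)$ is zero, positive or negative. Thus it is the map denoted $\bar S_v$ in \cite{HQ}.

\section{The rational field}\label{sec:Q}

For a prime $p$ we abbreviate the index $v_p$ to $p$. The map $\bar S_p$ kills $(\an{c}-1)\RP(\Q)\half$ unless $v_p(c)$ is odd, and for a given $c$ this happens for only finitely many $p$. So, through Theorem \ref{thm:compare}, the maps $\bar S_p$ combine to give a map $\bar S$ from $\Hz{\Q}$ to the direct sum of their targets.

\begin{thm}[Hutchinson {\cite[Theorem 4.3]{HQ}}]\label{thm:main}
The map
\[
\bar S:\Hz{\Q}\longrightarrow\bigoplus_p\cP(\F_p)\half\{p\}
\]
is an isomorphism of $\rR_\Q$-modules.
\end{thm}

In particular $\an{-1}$ acts trivially, and the $(-1)$-eigenspace of $\an{p}$ is $\cP(\F_p)\half$. This group is cyclic of order the odd part of $p+1$ \cite[\S7]{Hbw}.

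\begin{lem}\label{lem:reduce}
Theorem \ref{thm:main} follows from these two statements.
\begin{enumerate}
\item[(A)] $S_p:\cP(\Q,\chi_p)\to\cP(\F_p)\half$ is an isomorphism for every $p$.
\item[(B)] $\cP(\Q,\chi)=0$ for every even $\chi$ other than $\chi_0$ and the $\chi_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\RP(\Q)\half$, so that the source of $\bar S$ is $\cI_\Q M$. Applying Lemma \ref{lem:local} to $0\to\cI_\Q M\to M\to M_{\chi_0}\to0$, we see that $(\cI_\Q M)_\chi$ is zero for $\chi=\chi_0$ and is $M_\chi$ otherwise. Lemma \ref{lem:pres} describes $M_\chi$. The $\chi_p$ are distinct, so the $\chi$-quotient of the target is the $p$-th summand if $\chi=\chi_p$, and is zero for all other $\chi$. Thus (A) and (B) say that every $\bar S_\chi$ is bijective, and Lemma \ref{lem:local} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:period}
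Let $\chi$ be an even character of a field $F$, and let $\chi(\ell)=-1$. If $\chi(1-\ell)=1$, then $[(1-\ell)x]=[x]$ for all $x\in\PP(F)$, and $\ell$ is a period. If $\chi(1-\ell)=-1$, then $\ell^{-1}$ is a period.
\end{lem}

\begin{proof}
The last assertion follows from the others by \eqref{eq:flip}. So let $u=1-\ell$ and suppose that $\chi(u)=1$. Lemma \ref{lem:values} gives $[u]=0$, whence $[ux]=[x]$ for $x\in\{0,1,u^{-1},\infty\}$. For any other $x$, take $y=ux$ in (R3) and \eqref{eq:ab}. With $b=(1-x)/(1-ux)$, this gives
\begin{gather}
[x]-[ux]=\chi(1-x)\bigl(\chi(x)[ub]-[b]\bigr),\label{eq:key}\\
1-b=x(1-ub),\qquad \ell=(1-ux)(1-ub).\label{eq:key2}
\end{gather}
We show with Lemma \ref{lem:values} that one side of \eqref{eq:key} is zero.

If $\chi(b)=-1$, then $[b]=\chi(1-b)C=\chi(x)\chi(1-ub)C=\chi(x)[ub]$, so the right side is zero.

If $\chi(b)=1$, then $\chi(1-x)=\chi(1-ux)$, and of course $\chi(x)=\chi(ux)$. So the left side is zero, unless all four of these signs are $+1$. In that event \eqref{eq:key2} gives $\chi(1-b)=\chi(1-ub)=-1$, and $[b]=[ub]=0$.

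Thus $[ux]=[x]$ for all $x$. Using this twice, together with (R2),
\[
[x]=[x/u]=C-[1-x/u]=C-[u-x]=[x+\ell].\qedhere
\]
\end{proof}

\begin{cor}\label{cor:A}
For a discrete valuation $v$ on any field $F$, the map $S_v:\cP(F,\chi_v)\to\cP(k(v))\half$ is an isomorphism.
\end{cor}

\begin{proof}
Every $\ell$ with $v(\ell)=1$ has $\chi_v(\ell)=-1$ and $\chi_v(1-\ell)=1$, so it is a period. These elements generate $\cM_v$ as an additive group. Apply Proposition \ref{prop:spec}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the conditions of Lemma \ref{lem:reduce}. Statement (A) is Corollary \ref{cor:A}.

A character $\chi$ as in (B) takes the value $-1$ at two different primes $p$ and $q$. One of $p$ and $1/p$ is a period by Lemma \ref{lem:period}. Since $p$ is an integer multiple of both, $p$ is a period. So is $q$, and hence so is $1$. Now
\[
[x+1]=[x]\qquad\text{and}\qquad[x^{-1}]=-[x].
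\]
By Euclid's algorithm, integer translations and inversions carry every point of $\PP(\Q)$ to $1$. Therefore $[x]=\pm[1]=0$ for all $x$, which is (B).
\end{proof}

\section{Other fields}\label{sec:other}

Euclid's algorithm was the only special feature of $\Q$ in the proof of (B). It can be replaced by the next two results, in which $\chi\neq\chi_0$ is an even character of an arbitrary field $F$.

\begin{lem}\label{lem:both}
If $\chi(\ell)=-1$ and both $\ell$ and $\ell^{-1}$ are periods, then $\cP(F,\chi)=0$.
\end{lem}

\begin{proof}
We have $C=[\ell]=-[\ell^{-1}]=-C$, so $C=0$. By Lemma \ref{lem:values}, $[z]=0$ whenever $\chi(z)=-1$. If $\chi(x)=1$, then $x+\ell\neq0$ and
\[
[x+\ell]=[x]=-[x^{-1}]=-[x^{-1}+\ell^{-1}].
\]
The character $\chi$ takes opposite values on $x+\ell$ and $x^{-1}+\ell^{-1}=(x+\ell)/(x\ell)$. So one of the two outer terms is zero, and $[x]=0$.
\end{proof}

The construction below is modelled on the way valuation rings are obtained from rigid elements by Ware \cite{Wa} and by Arason, Elman and Jacob \cite{AEJ}.

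\begin{thm}\label{thm:general}
If $\cP(F,\chi)\neq0$, then there is a valuation $v$ on $F$ such that $\chi$ is trivial on $\cO_v^\times$ and $S_v:\cP(F,\chi)\to\cP(k(v))\half$ is an isomorphism.
\end{thm}

\begin{proof}
Let $L=\{\ell:\chi(\ell)=-1,\ \chi(1-\ell)=1\}$. By \eqref{eq:flip}, every $r$ with $\chi(r)=-1$ lies in $L$ or in $L^{-1}$. Let $\ell\in L$, let $u=1-\ell$, and let $t$ be a period. By Lemma \ref{lem:period}, $[x+ut]=[x/u+t]=[x/u]=[x]$. So $ut$ is a period, and so is $\ell t=t-ut$. Consequently the additive group $I$ generated by all nonempty products of elements of $L$ consists of periods. Consider the ring
\[
\cO=\{r\in F:rI\subset I\}=\{r\in F:rL\subset I\},
\]
which contains $I$.

We claim that $r\notin\cO$ implies $r^{-1}\in I$. If $\chi(r)=-1$, then $r\notin L$, so $r^{-1}\in L$. If $\chi(r)=1$, choose $\ell\in L$ with $r\ell\notin I$. Then $(r\ell)^{-1}\in L$, and $r^{-1}=\ell\cdot(r\ell)^{-1}\in I$. This proves the claim. It follows that $\cO$ is a valuation ring of $F$ whose maximal ideal lies in $I$, and so consists of periods.

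If some $\ell\in L$ were a unit of $\cO$, then $\ell^{-1}=\ell^{-2}\cdot\ell\in I$ would be a period, contrary to Lemma \ref{lem:both}. Hence $\chi$ is trivial on $\cO^\times$, and Proposition \ref{prop:spec}(2) applies.
\end{proof}

\begin{cor}\label{cor:global}
Let $F$ be a global field. The maps $\bar S_v$, where $v$ runs over the nonarchimedean places of $F$, induce an isomorphism of $\rR_F$-modules
\[
\Hz{F}\cong\bigoplus_v\cP(k(v))\half\{v\}.
\]
\end{cor}

\begin{proof}
Each element of $F^\times$ is a unit at almost all $v$, and the characters $\chi_v$ are distinct by weak approximation. So the construction of $\bar S$ and the proof of Lemma \ref{lem:reduce} apply to $F$. Statement (A) is again Corollary \ref{cor:A}. For (B), let $\chi\neq\chi_0$ be even with $\cP(F,\chi)\neq0$. By Theorem \ref{thm:general}, $\chi$ is trivial on the units of some valuation, which is necessarily nontrivial. Every nontrivial valuation of a global field is equivalent to one of the places $v$. Since $F^\times/\cO_v^\times\cong\Z$, it follows that $\chi=\chi_v$.
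\end{proof}

\end{document}
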